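# Capacity Outage Rate and Duration of Cooperative Diversity: A Short Proof of the High SNR Laws

Claude

*Autonomous unpublished manuscript*

*Abstract*—Zlatanov, Hadzi-Velkov, Karagiannidis, and Schober determined how often, and for how long, a relay network with mobile nodes is in outage. For three standard protocols in Rayleigh fading, they showed that the average outage rate (AOR) decays with the signal-to-noise ratio (SNR) with exponent $d-1/2$, where $d$ is the diversity gain, while the average outage duration (AOD) decays with exponent $1/2$. The difficult case is variable-gain amplify-and-forward relaying, which they treat with several substitutions, two-sided bounds, and Bessel function expansions. In this paper, we prove the same laws, including the leading constants, by a shorter argument. We rescale only the weaker of the two hops and apply the bounded convergence theorem. This one step yields both the outage probability and the AOR. It uses no special functions, and it retains the noise term in the relay gain that the original proof sets to zero.

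*Index Terms*—Amplify-and-forward relaying, average outage duration, average outage rate, bounded convergence, Rice's formula.

## I. INTRODUCTION

The outage probability (OP) of a slowly fading link is the fraction of time during which the link cannot carry a target rate. Laneman *et al.* [2] found its high SNR behavior for amplify-and-forward (AF), decode-and-forward (DF), and selection decode-and-forward (SR) relaying. When the nodes move, the same OP may result from many short outages or from a few long ones. The AOR and the AOD distinguish these situations. They were studied for opportunistic relaying in [3], and for the three protocols above by Zlatanov *et al.* [1]; see also [4] for DF and SR.

The main result of [1] is the high SNR law for the AOR and the AOD [1, Theorems 4–6 and eqs. (53), (54)]. Most of the work lies in the AF case. There, Rice's formula is first rewritten in coordinates that follow the level curves of the relayed gain. The noise term in the relay gain is then set to zero, and the integral is transformed again. Its integrand is enclosed between two three-term functions, the resulting integrals are expressed through the Bessel functions $K_0$ and $K_1$, and these are expanded near the origin [1, Appendixes A and C]. We know of no other proof. Recent crossing rate bounds [5], [6] concern products of fading processes and do not cover the AF gain.

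In this paper, we take the limit directly in the original coordinates. During an outage the weaker hop is at most a constant times the threshold. After this hop is rescaled, Rice's formula becomes the integral of a bounded function against a fixed finite measure, and the limit can be read off. The proof is contained in Appendixes A and B. For completeness, we also derive the DF and SR laws and recover the exact expressions of [1, Theorems 1–3].

Several ingredients are known. Conditioning in Rice's formula is standard and is also the starting point of [1]. The count of DF and SR outages follows the case distinction in [1, Section III]. The principle that the weaker hop governs an AF link underlies the OP analysis in [2] and the error rate bounds in [7]. Rescaling and passing to the limit under the integral is a familiar way to find asymptotic OPs; see, e.g., [8]. However, bounds on a process do not bound its crossing rate. What we add is the observation that the velocity factor in Rice's formula obeys an elementary uniform bound, so that the scaling argument gives the AOR as well.

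Section II fixes the model. Section III gives exact formulas, and Section IV states the high SNR laws. Section V compares the argument with that of [1], and Section VI concludes the paper.

## II. SYSTEM AND CHANNEL MODELS

In this section, we recall the setting of [1].

### A. Fading and Mobility

The source–destination, source–relay, and relay–destination gains $X(t)$, $Y(t)$, and $Z(t)$ are independent stationary Rayleigh processes with continuously differentiable paths. For $\alpha\in\{X,Y,Z\}$, the power $\alpha^2$ has density and distribution function

$$\varphi_\alpha(x)=\frac{e^{-x/\Omega_\alpha}}{\Omega_\alpha},\qquad \Phi_\alpha(x)=1-e^{-x/\Omega_\alpha},\qquad x\ge 0. \tag{1}$$

At a fixed time, the derivative $\dot\alpha$ is independent of $\alpha$ and is zero-mean Gaussian [9], with standard deviation

$$\sigma_{\dot\alpha}=\pi v_\alpha,\qquad v_\alpha=f_{m\alpha}\sqrt{\Omega_\alpha}. \tag{2}$$

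Here, $f_{m\alpha}>0$ is the root sum of squares of the maximum Doppler frequencies of the two ends of the link.

### B. Relaying Protocols

Let $\Gamma_0$ be the transmit SNR, $C_1=1/\Gamma_0$, and $U=\sqrt{X^2+Z^2}$. The end-to-end gain $G$ is given by

$$\text{AF:}\qquad G^2=X^2+\frac{Y^2Z^2}{Y^2+Z^2+C_1}, \tag{3}$$

$$\text{DF:}\qquad G=\min\{Y,U\}, \tag{4}$$

$$\text{SR:}\qquad G=\begin{cases}\sqrt2X,&Y\le Y_0,\\ U,&Y>Y_0.\end{cases} \tag{5}$$

For a fixed target rate $R_0>0$, the system is in outage when $G\le G_0$, where $G_0^2=(2^{2R_0}-1)/\Gamma_0$. We write

$$\varepsilon=G_0^2,\qquad C_1=\kappa\varepsilon,\qquad \kappa=\frac1{2^{2R_0}-1}. \tag{6}$$

Thus, high SNR means $\varepsilon\to0$ with $\kappa$ fixed.

## III. EXACT OUTAGE RATE AND DURATION

In this section, we express the OP and the AOR in forms suited to the limit $\varepsilon\to0$.

### A. Definitions

The OP is $P_{\rm out}=\Pr\{G\le G_0\}$, and the AOR $N_I$ is the mean number of outages that begin per unit time. As in [1], the rate at which a differentiable process $G$ crosses a level in either one of the two directions is computed from Rice's formula [10]

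$$N_G(G_0)=\int_0^\infty \dot g\,f_{G\dot G}(G_0,\dot g)\,d\dot g, \tag{7}$$

where $f_{G\dot G}$ is the joint density of $G$ and $\dot G$. The AOD is

$$T_I=P_{\rm out}/N_I. \tag{8}$$

### B. Variable-Gain AF Relaying

The following lemma covers (3), as well as the processes $X$ and $U$. Subscripts on $h$ denote partial derivatives.

*Lemma 1:* Let $G^2=X^2+h(Y^2,Z^2)$, where $h(p,q)\ge0$ is continuously differentiable for $p,q>0$. Then

$$\Pr\{G\le G_0\}=\iint_{h<\varepsilon}\Phi_X(\varepsilon-h)\,\varphi_Y(p)\varphi_Z(q)\,dp\,dq, \tag{9}$$

$$N_G(G_0)=\sqrt{2\pi}\iint_{h<\varepsilon}\varphi_X(\varepsilon-h)\sqrt V\,\varphi_Y(p)\varphi_Z(q)\,dp\,dq, \tag{10}$$

where

$$V=v_X^2(\varepsilon-h)+v_Y^2\,p\,h_p^2+v_Z^2\,q\,h_q^2. \tag{11}$$

*Proof:* The proof is in Appendix A.

For AF relaying, $h=pq/(p+q+C_1)$ and $N_I=N_G(G_0)$.

### C. DF and Selection DF Relaying

Taking $h=0$ in Lemma 1, and relabeling the links if necessary, gives the Rayleigh crossing rate

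$$N_\alpha(g)=\sqrt{2\pi}\,v_\alpha\,g\,\varphi_\alpha(g^2). \tag{12}$$

Taking $h=q$ and substituting $q=\varepsilon u$ gives

$$\Pr\{U\le G_0\}=\varepsilon\int_0^1\Phi_X(\varepsilon(1-u))\,\varphi_Z(\varepsilon u)\,du, \tag{13}$$

$$N_U(G_0)=\sqrt{2\pi}\,\varepsilon^{3/2}\int_0^1\varphi_X(\varepsilon(1-u))\,\varphi_Z(\varepsilon u)\sqrt{v_X^2(1-u)+v_Z^2u}\;du. \tag{14}$$

Both protocols have two modes. The outage event is $E_2=\{U\le G_0\}$ when $Y>Y_0$, and a different event $E_1$ when $Y\le Y_0$. Let $N_1$ be the rate at which $E_1$ is entered.

- For DF, $Y_0=G_0$, $E_1$ is the certain event, and $N_1=0$.
- For SR, $E_1=\{\sqrt2X\le G_0\}$ and $N_1=N_X(G_0/\sqrt2)$.

*Lemma 2:* For DF and SR relaying,

$$P_{\rm out}=\Pr\{E_1\}\Pr\{Y\le Y_0\}+\Pr\{E_2\}\Pr\{Y>Y_0\}, \tag{15}$$

$$N_I=N_1\Pr\{Y\le Y_0\}+N_U(G_0)\Pr\{Y>Y_0\}+N_Y(Y_0)\Pr\{E_1\triangle E_2\}, \tag{16}$$

where $\triangle$ denotes the symmetric difference.

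*Proof:* The proof is in Appendix C.

Equation (16) combines [1, eqs. (27) and (37)]. The remaining exact expressions, [1, Theorems 1–3], are recovered in Appendix D. They are not needed for the asymptotic results.

## IV. HIGH SNR BEHAVIOR

In this section, $a\sim b$ means that $a/b\to1$ as $\Gamma_0\to\infty$. For $\alpha\in\{Y,Z\}$, define

$$\mu_\alpha=\int_0^1\sqrt{v_X^2(1-u)+v_\alpha^2u}\;du=\frac23\,\frac{v_X^2+v_Xv_\alpha+v_\alpha^2}{v_X+v_\alpha}. \tag{17}$$

For $v_X\ne v_\alpha$, this equals $\frac23(v_X^3-v_\alpha^3)/(v_X^2-v_\alpha^2)$, which is the form used in [1].

### A. Variable-Gain AF Relaying

*Theorem 1:* For the gain (3), with $C_1=1/\Gamma_0$,

$$P_{\rm out}\sim\left(\frac1{2\Omega_X\Omega_Y}+\frac1{2\Omega_X\Omega_Z}\right)\varepsilon^2, \tag{18}$$

$$N_I\sim\sqrt{2\pi}\left(\frac{\mu_Y}{\Omega_X\Omega_Y}+\frac{\mu_Z}{\Omega_X\Omega_Z}\right)\varepsilon^{3/2}. \tag{19}$$

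*Proof:* The proof is in Appendix B.

Equation (19) is [1, Theorem 4], up to a misprint. The prefactor $4\sqrt{2\pi}/3$ in [1, eq. (45)] should read $2\sqrt{2\pi}/3$, which is the value given by eqs. (C.23) and (46) and Table I of that paper. Similarly, $2^{R_0}$ in [1, eq. (44)] should read $2^{2R_0}$.

### B. DF and Selection DF Relaying

*Theorem 2:* For DF relaying,

$$P_{\rm out}\sim\frac{\varepsilon}{\Omega_Y},\qquad N_I\sim\sqrt{2\pi}\,\frac{v_Y}{\Omega_Y}\,\varepsilon^{1/2}. \tag{20}$$

For SR relaying with the usual threshold $Y_0=G_0$, the OP satisfies (18), and

$$N_I\sim\sqrt{2\pi}\left(\frac{\sqrt2\,v_X+v_Y}{2\Omega_X\Omega_Y}+\frac{\mu_Z}{\Omega_X\Omega_Z}\right)\varepsilon^{3/2}. \tag{21}$$

*Proof:* The proof is in Appendix C.

These rates are those of [1, Theorems 5 and 6].

### C. Dependence on the Diversity Gain

*Corollary 1:* Let $d=2$ for AF and SR, and $d=1$ for DF. With the positive constants $c$ and $n$ displayed in (18)–(21),

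$$P_{\rm out}\sim c\,\varepsilon^d,\qquad N_I\sim n\,\varepsilon^{d-1/2},\qquad T_I\sim\frac cn\,\varepsilon^{1/2}. \tag{22}$$

*Proof:* The first two relations restate Theorems 1 and 2. The third follows from (8). ∎

Since $\varepsilon$ is proportional to $1/\Gamma_0$, the AOR and the AOD have asymptotic slopes $-(d-1/2)$ and $-1/2$ on a double-logarithmic scale. By (1) and (12), the same holds for direct transmission, with $d=1$ and $\varepsilon=(2^{R_0}-1)/\Gamma_0$.

## V. DISCUSSION

The special functions in the original proof arise from the choice of coordinates. A level curve of $h$ is a hyperbola with two long arms, one for each hop that may be in a deep fade. A single parameter along the whole curve produces an unbounded Jacobian, whose two ends must then be separated by estimates. Splitting the quadrant along $p=q$ separates the arms at the outset, and the only Jacobian is the constant $\varepsilon$.

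The split also explains the form of (19). By (14), each summand is the asymptotic crossing rate of a two-branch maximal ratio combiner, formed by the direct link and one of the hops. The stronger hop drops out, and so does $C_1$. The latter point needs proof because, by (6), $C_1$ has the same order as the threshold $\varepsilon$.

Finally, Appendix B uses the exponential densities only through their boundedness and their limits at zero. Theorem 1 therefore holds for any bounded continuous power densities with $\varphi_\alpha(0)>0$, provided that the derivatives are still independent Gaussians. One replaces $1/\Omega_\alpha$ by $\varphi_\alpha(0)$ and sets $v_\alpha=\sigma_{\dot\alpha}/\pi$.

## VI. CONCLUSION

We have given a short proof of the high SNR laws of [1] for the outage rate and duration of AF, DF, and SR relaying. For AF relaying, a bound on the weaker hop and a bound on the velocity reduce the problem to one application of bounded convergence. The same step gives the OP, and hence the AOD.

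## APPENDIX A
## PROOF OF LEMMA 1

Condition on $Y^2=p$ and $Z^2=q$. If $h\ge\varepsilon$, then $G>G_0$ almost surely and there is no contribution. If $h<\varepsilon$, then $G\le G_0$ has probability $\Phi_X(\varepsilon-h)$, which gives (9). Moreover, the conditional density of $G$ at $G_0$ is $2G_0\,\varphi_X(\varepsilon-h)$. By the chain rule,

$$G\dot G=X\dot X+h_pY\dot Y+h_qZ\dot Z.$$

Given also $G=G_0$, we have $X^2=\varepsilon-h$, so $\dot G$ is zero-mean Gaussian with variance $\pi^2V/G_0^2$. Its positive part therefore has mean $\sqrt{\pi V/2}/G_0$. Multiplying this mean by the conditional density and averaging over $(p,q)$ turns (7) into (10). ∎

## APPENDIX B
## PROOF OF THEOREM 1

Let $h=pq/(p+q+\kappa\varepsilon)$, and let $P'$ and $N'$ be the parts of (9) and (10) in which $p<q$.

*1) The weaker hop is small.* Put $M=2+\kappa$. If $q>p\ge M\varepsilon$, then

$$\frac\varepsilon h=\frac\varepsilon p+\frac\varepsilon q+\frac{\kappa\varepsilon^2}{pq}\le\frac2M+\frac\kappa{M^2}\le1 .$$

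Hence, $p<M\varepsilon$ throughout the domain of $P'$ and $N'$.

*2) The velocity is small.* We have

$$h_p=\frac hp\left(1-\frac p{p+q+\kappa\varepsilon}\right),\qquad h\le p,$$

and likewise with $p$ and $q$ interchanged. Therefore,

$$p\,h_p^2\le\frac{h^2}p\le h,\qquad q\,h_q^2\le\frac{h^2}q\le h. \tag{B.1}$$

Thus, $V\le\varepsilon(v_X^2+v_Y^2+v_Z^2)$ whenever $h<\varepsilon$.

*3) Passage to the limit.* Substitute $p=\varepsilon u$, and let $\chi$ be the indicator of $\{\varepsilon u<q,\ h<\varepsilon\}$. By step 1,

$$\frac{P'}{\varepsilon^2}=\int_0^\infty\!\!\int_0^M\left[\chi\,\frac{\Phi_X(\varepsilon-h)}\varepsilon\,\varphi_Y(\varepsilon u)\right]du\;\varphi_Z(q)\,dq,$$

$$\frac{N'}{\varepsilon^{3/2}}=\sqrt{2\pi}\int_0^\infty\!\!\int_0^M\left[\chi\,\varphi_X(\varepsilon-h)\sqrt{\frac V\varepsilon}\;\varphi_Y(\varepsilon u)\right]du\;\varphi_Z(q)\,dq.$$

Both brackets are bounded uniformly in $\varepsilon$, by step 2 and the inequalities $\varphi_\alpha\le1/\Omega_\alpha$ and $\Phi_X(x)\le x/\Omega_X$. The measure $du\,\varphi_Z(q)\,dq$ has finite mass $M$ and does not depend on $\varepsilon$.

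For fixed $u,q>0$, as $\varepsilon\to0$,

$$\frac h\varepsilon=\frac{uq}{q+\varepsilon(u+\kappa)}\to u,\qquad h_p\to1,\qquad \frac{q\,h_q^2}\varepsilon\le\frac{h^2}{\varepsilon q}\to0.$$

Consequently, $V/\varepsilon\to v_X^2(1-u)+v_Y^2u$, while $\chi\to1$ for $u<1$ and $\chi\to0$ for $u>1$. The limits of the brackets do not depend on $q$, and bounded convergence gives

$$\frac{P'}{\varepsilon^2}\to\int_0^1\frac{1-u}{\Omega_X\Omega_Y}\,du=\frac1{2\Omega_X\Omega_Y},\qquad \frac{N'}{\varepsilon^{3/2}}\to\frac{\sqrt{2\pi}\,\mu_Y}{\Omega_X\Omega_Y}.$$

Since $h$ is symmetric, the region $q<p$ gives the same limits with $Y$ and $Z$ interchanged. Adding the two contributions proves (18) and (19). ∎

## APPENDIX C
## PROOFS OF LEMMA 2 AND THEOREM 2

Equation (15) holds because $Y$ is independent of $(X,Z)$.

For (16), we use Bulinskaya's lemma [11, Ch. 1]: a process with continuously differentiable paths and uniformly bounded one-dimensional densities is almost surely never tangent to a given level. Hence, in a bounded time interval, each of $X$, $Y$, and $U$ meets its threshold finitely often and crosses it each time. An outage can begin only at one of these times.

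First condition on the path of $(X,Z)$. At each time when $E_1$ or $E_2$ is entered, $Y$ has its stationary law, and in particular $Y\ne Y_0$ almost surely. An entry into $E_1$ starts an outage exactly when $Y\le Y_0$, and an entry into $E_2$ does so exactly when $Y>Y_0$. This gives the first two terms of (16).

Next condition on the path of $Y$. At each crossing of $Y_0$, the pair $(X,Z)$ has its stationary law. Almost surely, an upward crossing starts an outage exactly on $E_2\setminus E_1$, and a downward crossing exactly on $E_1\setminus E_2$. Each kind occurs at rate $N_Y(Y_0)$, which gives the third term and proves Lemma 2. ∎

For Theorem 2, let $Y_0=G_0$. Equations (1) and (12), and bounded convergence in (13) and (14), give

$$\Pr\{Y\le G_0\}\sim\frac\varepsilon{\Omega_Y},\qquad N_Y(G_0)\sim\frac{\sqrt{2\pi}\,v_Y}{\Omega_Y}\,\varepsilon^{1/2},$$

$$\Pr\{E_2\}\sim\frac{\varepsilon^2}{2\Omega_X\Omega_Z},\qquad N_U(G_0)\sim\frac{\sqrt{2\pi}\,\mu_Z}{\Omega_X\Omega_Z}\,\varepsilon^{3/2}.$$

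Also, $\Pr\{E_1\triangle E_2\}$ differs from $\Pr\{E_1\}$ by at most $\Pr\{E_2\}=O(\varepsilon^2)$.

For DF, inserting $\Pr\{E_1\}=1$ and $N_1=0$ into (15) and (16) yields (20). For SR, inserting

$$\Pr\{E_1\}\sim\frac\varepsilon{2\Omega_X},\qquad N_1\sim\frac{\sqrt\pi\,v_X}{\Omega_X}\,\varepsilon^{1/2}$$

yields (18) and (21). ∎

## APPENDIX D
## THE EXACT EXPRESSIONS OF [1]

The substitutions in this appendix are essentially those of [1]. Let $h=pq/(p+q+C_1)$ and, for $a>0$, put $k=a(a+C_1)$. Then $h>a$ if and only if $p>a$ and $q>a+k/(p-a)$.

*1) OP of AF relaying.* With $s=p-a$ and $\xi=2\sqrt{k/(\Omega_Y\Omega_Z)}$,

$$\Pr\{h(Y^2,Z^2)>a\}=e^{-a/\Omega_Y-a/\Omega_Z}\int_0^\infty\varphi_Y(s)\,e^{-k/(s\Omega_Z)}\,ds=e^{-a/\Omega_Y-a/\Omega_Z}\,\xi K_1(\xi).$$

Here we used $\int_0^\infty e^{-\beta/(4s)-\gamma s}ds=\sqrt{\beta/\gamma}\,K_1(\sqrt{\beta\gamma})$ for $\beta,\gamma>0$ [12, eq. 3.324.1]. Conditioning on $X^2=\varepsilon-a$ gives [1, Theorem 1]:

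$$P_{\rm out}=\int_0^\varepsilon\varphi_X(\varepsilon-a)\left[1-e^{-a/\Omega_Y-a/\Omega_Z}\,\xi K_1(\xi)\right]da.$$

*2) AOR of AF relaying.* Parametrize the curve $h=a$ by $p=a+1/t$ and $q=a+kt$, with $t>0$. Put $A=1+at$ and $B=1+(a+C_1)t$. Then

$$p=\frac At,\qquad q=aB,\qquad h_p=\frac{kt^2}{AB},\qquad h_q=\frac1{AB},\qquad dp\,dq=\frac{AB}{t^2}\,da\,dt.$$

Thus, (10) becomes [1, Theorem 2]:

$$N_I=\sqrt{2\pi}\int_0^\varepsilon\!\!\int_0^\infty\varphi_X(\varepsilon-a)\,\varphi_Y\!\Big(\frac At\Big)\varphi_Z(aB)\,\frac{AB}{t^2}\left[v_X^2(\varepsilon-a)+\frac{k^2t^3v_Y^2}{AB^2}+\frac{a\,v_Z^2}{A^2B}\right]^{1/2}dt\,da.$$

*3) Crossing rate of $U$.* Let $\rho=v_Z^2/v_X^2$. If $\rho=1$ or $\Omega_X=\Omega_Z$, the integral (14) is elementary. Otherwise, put $W=\varepsilon(\Omega_Z^{-1}-\Omega_X^{-1})/(\rho-1)$. The substitution $w=W(1+(\rho-1)u)$ in (14) gives [1, Theorem 3]:

$$N_U(G_0)=\sqrt{2\pi}\,\frac{v_X\,\varepsilon^{3/2}\,e^{W-\varepsilon/\Omega_X}}{\Omega_X\Omega_Z\,(\rho-1)\,W^{3/2}}\left[\Gamma\!\left(\tfrac32,W\right)-\Gamma\!\left(\tfrac32,\rho W\right)\right].$$

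The bracket is $\int_W^{\rho W}\sqrt w\,e^{-w}dw$. If $W<0$, the same branch of the square root is used throughout.
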